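\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ha}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[A short proof of well-posedness for the 4NLS]
{A short proof of the unconditional well-posedness for fourth order
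nonlinear Schr\"odinger type equations on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of T.~Kato's theorem that the fourth
order nonlinear Schr\"odinger type equations are unconditionally well-posed in
$H^s(\T)$ for $s\ge1$. The second normal form reduction of the original proof
is replaced by a gauge operator whose quadratic term is ordered by frequency.
No quintic phase function has to be estimated, and the derivative loss is
removed by a single commutator estimate.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the following fourth order nonlinear Schr\"odinger type
equations (4NLS) for a complex-valued function $u(t,x)$, $x\in\T:=\R/2\pi\Z$:
\begin{align}
&i\p_tu+\p_x^4u=-\frac38\la_1|u|^4u+\la_2\bar u(\p_xu)^2+\la_3u|\p_xu|^2
\notag\\
&\hspace{3cm}+\la_4u^2\p_x^2\bar u+\la_5|u|^2\p_x^2u,\label{4NLS}\\
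&u(0,x)=\vp(x)\in H^s(\T).\label{data}
\end{align}
The coefficients $\la_1,\dots,\la_5$ are real. Up to lower order terms,
equations of this form are obtained from the vortex filament model of Fukumoto
and Moffatt \cite{FM} through the Hasimoto transform \cite{Ha}. With the
measure on $\T$ normalized to be one, the mass and the momentum are
\[
E_1(u):=\int_\T|u|^2\,dx,\qquad E_2(u):=\im\int_\T\bar u\,\p_xu\,dx.
\]

The nonlinearity loses two derivatives, and no local smoothing is available on
the torus to compensate for them. Segata \cite{Se} used a modified energy to
obtain the local well-posedness in $H^s(\T)$, $s\ge4$. Related systems have
been studied at high regularity by Onodera \cite{On1,On2}. Kato \cite{Ka}
reached $H^1(\T)$, below which the nonlinearity is in general undefined. Our
purpose is to give a simpler proof of his result.

\begin{thm}[Kato {\cite[Theorem 1.1]{Ka}}]\label{thm}
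Let $s\ge1$, and assume that $\la_5=\la_2+\la_4$ or $\la_5=0$. For every $r>0$
there is $T=T(s,r)>0$ such that \eqref{4NLS}--\eqref{data} has exactly one
solution $u\in C([-T,T]:H^s(\T))$ whenever $\|\vp\|_{H^s}\le r$. The map
$\vp\mapsto u$ is continuous from this ball of $H^s(\T)$ to
$C([-T,T]:H^s(\T))$.
\end{thm}

\begin{rem}
Since $H^1\cdot H^{-1}\subset H^{-1}$ and $L^1\subset H^{-1}$, the right-hand
side of \eqref{4NLS} is a continuous map from $H^1$ to $H^{-1}$. Solutions are
understood in the sense of distributions. In particular, each of their Fourier
coefficients is $C^1$ in time.
\end{rem}

We explain the proof. Put $D:=-i\p_x$, write \eqref{4NLS} as
$\p_tu=iD^4u+\cN(u)$, and set
\begin{equation}\label{defF}
F(u):=\cN(u)-i\la_5E_1(u)D^2u-i\beta E_2(u)Du,\qquad\beta:=2\la_2-\la_3.
\end{equation}
As in \cite{Ka}, a translation in $x$ and the conservation of $\la_5E_1$ lead
to
\begin{equation}\label{red}
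\cL u=F(u),\qquad\cL:=\p_t-i\phi(D),\qquad\phi(k):=k^4+\mu k^2,
\end{equation}
with $\mu=\la_5E_1(\vp)$. Kato treats this equation by the normal form
reduction (see \cite{Sh,TT,BIT}, and \cite{KT1,KT2} for fifth order
equations). One reduction leaves quintic terms which lose a derivative. He
shows that their resonant part cancels after symmetrization, and divides the
non-resonant part by the quintic phase function. That function obeys the
required lower bounds only in certain regions. In the end, twelve normal form
multipliers and twenty-eight remainder multipliers have to be estimated, and
the existence of smooth solutions is taken from \cite{Se}.

We divide by the cubic phase function only, and split the non-resonant cubic
terms into just two parts. The first is $Au$, where $A$ is a second order
operator whose coefficients are made of low frequencies of $u$. The second is
removed by a correction $B(u)$ which is two derivatives smoother than $u$. To
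remove $A$, we use the operator $G$ of order $-1$ given by the cubic phase, and
pass to the unknown
\[
z=(1-G+G^{(2)})(u-B(u)).
\]
The natural choice $G^{(2)}=\frac12G^2$ would leave the error $\frac12[A,G]$.
This has order zero, but its symbol contains $\p_x|u|^2$, which need not be
bounded for $u\in H^1$. We therefore decompose $G$ according to the frequency
of its coefficient, and keep the half of $G^2$ in which the smaller frequency
stands on the left. Then only bounded commutators remain
(Proposition~\ref{prop_can}). This ordering is the new point of the proof, and
it handles resonant and non-resonant quintic terms together. The argument is
unaffected by a smooth frequency truncation of the equation, so it also yields
the existence of solutions.

The other ideas have precedents. The reduction to \eqref{red} and the
factorization \eqref{fac} are taken from \cite{Ka} and are verified again
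below. A partial normal form followed by a gauge transform was used for the
Benjamin--Ono equation by Ifrim and Tataru \cite{IT}, building on Tao
\cite{Tao}; see also the frequency-dependent renormalization in \cite{HIKK}.
Gauge operators which differ from the identity by terms of negative order were
used for fourth order systems on the torus by Chihara \cite{Ch} and Onodera
\cite{On1}. Algebraically, $1-G+G^{(2)}$ is the beginning of a Dyson series in
which frequency takes the place of time.

We close the introduction with some notation. We write
$\jb k:=(1+k^2)^{1/2}$, $\ha f(k):=\int_\T e^{-ikx}f\,dx$ and
$\|f\|_s:=\|\jb k^s\ha f\|_{l^2}$, and we often use
$\|\ha f\|_{l^1}\lesssim\|f\|_1$. The norm of an operator from $H^s$ to
$H^{s'}$ is $\|\cdot\|_{s\to s'}$. Three parameters
\[
\mu\in\R,\qquad\ka\ge1+\mu^2,\qquad\e\in[0,1]
\]
appear in Sections 2--5. The constants in $\lesssim$ and $\sim$ may depend on
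the Sobolev indices and on $\la_1,\dots,\la_5$, but never on these parameters.
We fix a smooth function $\eta:\R\to[0,1]$ which equals $1$ on $[-1,1]$ and
vanishes outside $[-2,2]$.

\section{Notations and preliminary lemmas}

To a triple $(k_1,k_2,k_3)$ we associate
\begin{gather*}
k:=k_1-k_2+k_3,\quad m:=k_1-k_2,\quad n:=k_3-k_2,\quad K:=\max_j\jb{k_j},\\
\Phi:=\phi(k)-\phi(k_1)+\phi(k_2)-\phi(k_3).
\end{gather*}
Thus $k_3=k-m$ and $k_1=k-n$. Expanding $\phi$ about the point
$(k_1+k_3)/2=(k+k_2)/2$, we find
\begin{equation}\label{fac}
\Phi=mn\{m^2+n^2+3(k_1+k_3)^2+2\mu\}.
\end{equation}
We shall divide by $\ka-i\Phi$ instead of $-i\Phi$, so that low frequencies
need no separate treatment.

\begin{lem}\label{lem_ph}
If $(k_1,k_2,k_3)\in\R^3$ and $|m|\ge1$, then
$|\ka-i\Phi|\gtrsim\ka+|mn|K^2$.
\end{lem}

\begin{proof}
The form $m^2+n^2+3(k_1+k_3)^2$ is positive definite and its value is at least
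$1$, so it is at least $cK^2$ for an absolute constant $c>0$. Since
$|mn|\le4K^2$,
\[
2|\mu mn|\le\frac c8(mn)^2+\frac8c\mu^2\le\frac c2|mn|K^2+\frac8c\ka.
\]
Hence \eqref{fac} gives $\frac c2|mn|K^2\le|\Phi|+\frac8c\ka$.
\end{proof}

\begin{defn}
A real-multilinear map $X:(H^1)^d\to H^1$, $d\ge1$, is \emph{tame of size
$\sigma$} if, for every $s\ge1$,
\[
\|X(f_1,\dots,f_d)\|_s\lesssim\sigma\sum_{j=1}^d\|f_j\|_s
\prod_{l\ne j}\|f_l\|_1.
\]
We use the same term for a finite sum of maps $u\mapsto X(u,\dots,u)$ with
such $X$. The number of summands and their degrees will always be bounded by
an absolute constant. If no size is mentioned, it is $1$.
\end{defn}

Inserting a tame map into one argument of a tame multilinear map gives a tame
map, and the sizes are multiplied. If $u\mapsto X(u)$ is tame of size $\sigma$,
then multilinearity gives
\begin{align}
\|X(u)\|_s&\le C(s,\rho)\sigma\|u\|_s
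&&\text{if }\|u\|_1\le\rho,\label{tame1}\\
\|X(u)-X(v)\|_s&\le C(s,\rho)\sigma\|u-v\|_s
&&\text{if }\|u\|_s,\|v\|_s\le\rho.\label{tame2}
\end{align}

For a multiplier $M$ on $\Z^3$, let $\La(M;f_1,f_2,f_3)$ have the Fourier
coefficients
\[
\sum_{k_1-k_2+k_3=k}M(k_1,k_2,k_3)\,\ha f_1(k_1)\ov{\ha f_2(k_2)}\ha f_3(k_3),
\]
and put $\La(M;u):=\La(M;u,u,u)$. The following is the only trilinear estimate
that we need.

\begin{lem}\label{lem_tri}
Suppose that $|M|\lesssim\sigma\Theta$, where
\[
\Theta:=\frac{K^2}{\jb k^2}+\frac{\jb{k_1}\jb{k_2}}{\jb m^2}.
\]
Then the above series converge absolutely for $f_j\in H^1$, and
$\La(M;\cdot,\cdot,\cdot)$ is tame of size $\sigma$.
\end{lem}

\begin{proof}
We may assume $\ha f_j\ge0$ and treat the two terms of $\Theta$ separately.
Let $k_a$ and $k_b$ be the largest and the second largest of $k_1,k_2,k_3$ in
modulus. Then $\jb k\le3K$ and $K=\jb{k_a}\le\jb k+2\jb{k_b}$. Since $s\ge1$,
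\[
\jb k^s\frac{K^2}{\jb k^2}\lesssim\jb k^s+\jb k^{s-2}\jb{k_a}\jb{k_b}
\lesssim\jb{k_a}^s+\jb k^{-1}\jb{k_a}^s\jb{k_b}.
\]
For the first summand we use $l^2*l^1*l^1\subset l^2$. For the second we use
$l^2*l^2*l^1\subset l^\infty$ and $\jb k^{-1}\in l^2$.

Where $2|m|>|k|$, the second term of $\Theta$ is at most four times the first.
Elsewhere $\jb k\le2\jb{k_3}$, and by the Schwarz inequality in $k_1$ the
contribution to the $k$-th coefficient, multiplied by $\jb k^s$, is
\[
\lesssim\|f_1\|_1\|f_2\|_1\sum_m\jb m^{-2}\jb{k-m}^s\ha f_3(k-m).
\]
Young's inequality completes the proof.
\end{proof}

Next we write $F$ in terms of multipliers. The cubic part of $\cN(u)$ is
$\La(iq;u)$, where
\[
q:=\la_2k_1k_3-\frac{\la_3}2(k_1+k_3)k_2+\la_4k_2^2
+\frac{\la_5}2(k_1^2+k_3^2).
\]
This is clear for smooth $u$, and extends to $u\in H^1$ by
Lemma~\ref{lem_tri} because $\jb k^{-2}|q|\lesssim\Theta$. The multiplier $q$
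is invariant under the exchange of $k_1$ and $k_3$, which exchanges $m$ and
$n$. When $m=0$,
\[
2q=\la_5k^2+\beta k_1k+\gamma k_1^2,\qquad\gamma:=2\la_4+\la_5-\la_3,
\]
and the first two summands produce exactly the terms subtracted in
\eqref{defF}. Define
\[
\omega(m,n):=\begin{cases}1&\text{if }|m|<|n|,\\1/2&\text{if }|m|=|n|,\\
0&\text{if }|m|>|n|,\end{cases}
\qquad\text{so that}\quad\omega(m,n)+\omega(n,m)=1.
\]
From $\one_{mn=0}=\one_{m=0}+\one_{n=0}-\one_{m=n=0}$ we see that $F=F_0$,
where
\begin{align*}
F_\e(u)&:=\La(b;u)+R(u),\qquad
b:=2i\,\eta(\e k)\,\omega(m,n)\,q\,\one_{m\ne0},\\
R(u)&:=i\La(\gamma k_1^2\one_{m=0}-q\one_{m=n=0};u)+\tfrac38i\la_1|u|^4u.
\end{align*}
Note that $|b|\lesssim K^2$, and that $1\le|m|\le|n|$ on the support of $b$.
The multiplier in $R$ and the constant multiplier $1$ are both $O(\Theta)$, and
$|u|^4u=\La(1;\La(1;u),u,u)$. Therefore
\begin{equation}\label{RF}
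R\ \text{ and }\ \jb D^{-2}F_\e\ \text{ are tame.}
\end{equation}
From now on we study
\begin{equation}\label{eq}
\cL u=F_\e(u).
\end{equation}
The case $\e>0$ serves only to construct solutions.

\section{The normal form reduction}

In this section we transform \eqref{eq} into an equation without derivative
loss. The letter $p$ denotes a pair $(k_1,k_2)\in\Z^2$ with
$m_p:=k_1-k_2\ne0$, and $|p|:=|k_1|+|k_2|$. Thus $1\le|m_p|\le|p|$. On the set
$m\ne0$ we put
\[
g:=\frac b{\ka-i\Phi},\qquad\psi:=1-\eta\Big(\frac k{8|p|}\Big),
\]
and we extend both by zero. For each $p$ define
\begin{alignat*}{2}
a_p(k)&:=(\psi b)(k_1,k_2,k-m_p),&\qquad
\ha{A_ph}(k)&:=a_p(k)\ha h(k-m_p),\\
g_p(k)&:=(\psi g)(k_1,k_2,k-m_p),&\qquad
\ha{G_ph}(k)&:=g_p(k)\ha h(k-m_p).
\end{alignat*}
These operators do not depend on $u$. With
$c_p:=\ha u(k_1)\ov{\ha u(k_2)}$ and $\omega_{pp'}:=\omega(m_p,m_{p'})$, let
\begin{gather*}
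A:=\sum_pc_pA_p,\qquad G:=\sum_pc_pG_p,\qquad
G^{(2)}:=\sum_{p,p'}\omega_{pp'}c_pc_{p'}G_pG_{p'},\\
\Gamma:=1-G+G^{(2)},\qquad B(u):=\La((1-\psi)g;u).
\end{gather*}
Since $a_p(k)=g_p(k)=0$ for $|k|\le8|p|$, each Fourier coefficient of $Ah$,
$Gh$ or $G^{(2)}h$ is a finite sum. The same is true for all sums and products
of operators in this section, so they may be rearranged and differentiated
freely.

The error terms are as follows. Let $\dot B(u)$ be the sum of the three terms
obtained from $\La((1-\psi)g;u,u,u)$ by replacing one $u$ with $F_\e(u)$, and
put
\begin{align*}
S(u)&:=AB(u)+\ka B(u)-\dot B(u)+R(u),\\
d_p&:=\ha{F_\e(u)}(k_1)\ov{\ha u(k_2)}
+\ha u(k_1)\ov{\ha{F_\e(u)}(k_2)}-\ka c_p,\\
W&:=\sum_{p,p'}\omega_{pp'}c_pc_{p'}[A_p,G_{p'}]+G^{(2)}A\\
&\qquad-\sum_pd_pG_p
+\sum_{p,p'}\omega_{pp'}(d_pc_{p'}+c_pd_{p'})G_pG_{p'}.
\end{align*}

\begin{prop}\label{prop_NF}
Let $u\in C(I:H^1)$ solve \eqref{eq} on a compact interval $I$. Then
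\begin{equation}\label{NF}
\cL\big(u+P(u)\big)=Q(u)
\end{equation}
holds for each Fourier coefficient, where
\[
P(u):=(\Gamma-1)u-\Gamma B(u),\qquad Q(u):=W(u-B(u))+\Gamma S(u).
\]
\end{prop}

We first estimate the correction $B$.

\begin{lem}\label{lem_B}
On the support of $b$ we have
\begin{equation}\label{gb}
|g|\lesssim|mn|^{-1}\min\{1,\ka^{-1/4}K\}.
\end{equation}
The maps $\jb D^2B$ and $\dot B$ are tame, and $B$ is tame of size
$\ka^{-1/4}$.
\end{lem}

\begin{proof}
Put $Y:=|mn|K^2\le4K^4$. Lemma~\ref{lem_ph} gives $|g|\lesssim K^2/(\ka+Y)$,
and \eqref{gb} follows from $\ka+Y\ge Y$ and
$\ka+Y\ge\ka^{1/4}Y^{3/4}\gtrsim\ka^{1/4}Y/K$.

On the support of $(1-\psi)b$ we have $|k|\le16|p|$, and hence
\[
K\lesssim|p|\le2\min\{|k_1|,|k_2|\}+|m|,\qquad
\frac{K^2}{|mn|}\le\frac{K^2}{m^2}\lesssim\Theta.
\]
Thus $K^2|(1-\psi)g|\lesssim\Theta$ and
$|(1-\psi)g|\lesssim\ka^{-1/4}\Theta$, and Lemma~\ref{lem_tri} applies. In
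$\dot B$ we write $F_\e=\jb D^2(\jb D^{-2}F_\e)$, include the factor
$\jb{k_j}^2\le K^2$ in the multiplier, and use \eqref{RF}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_NF}]
If $f_1,f_2,f_3$ have $C^1$ Fourier coefficients, the product rule gives, for
each term of the series,
\begin{equation}\label{Leib}
\begin{split}
(\cL+\ka)\La(M;f_1,f_2,f_3)
={}&\La((\ka-i\Phi)M;f_1,f_2,f_3)+\La(M;\cL f_1,f_2,f_3)\\
&+\La(M;f_1,\cL f_2,f_3)+\La(M;f_1,f_2,\cL f_3).
\end{split}
\end{equation}
First take $M=(1-\psi)g$ and $f_1=f_2=f_3=u$. By Lemma~\ref{lem_tri} and the
proof of Lemma~\ref{lem_B}, for fixed $k$ all the series converge absolutely,
with bounds uniform on $I$, and their sums are continuous in $t$. Integrating
in $t$ and applying Fubini's theorem, we see that $B(u)$ has $C^1$ Fourier
coefficients and that
\[
(\cL+\ka)B(u)=\La((1-\psi)b;u)+\dot B(u).
\]
Since $\La(\psi b;u)=Au$, the function $y:=u-B(u)$ satisfies
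\begin{equation}\label{eqy}
(\cL-A)y=S(u).
\end{equation}

Next take for $M$ the restriction of $\psi g$ to a single pair $p$, and
$f_1=f_2=u$. Then \eqref{Leib} reads $[\cL,c_pG_p]=c_pA_p+d_pG_p$.
Consequently
\begin{align*}
[\cL,G]&=A+\sum_pd_pG_p,\\
[\cL,G^{(2)}]&=\sum_{p,p'}\omega_{pp'}\big\{c_pc_{p'}(A_pG_{p'}+G_pA_{p'})
+(d_pc_{p'}+c_pd_{p'})G_pG_{p'}\big\}.
\end{align*}
On the other hand, $\omega_{pp'}+\omega_{p'p}=1$ gives
\[
GA=\sum_{p,p'}\omega_{pp'}c_pc_{p'}(G_pA_{p'}+G_{p'}A_p).
\]
These three identities show that
\[
\cL\Gamma-\Gamma(\cL-A)=-[\cL,G]+[\cL,G^{(2)}]+A-GA+G^{(2)}A=W.
\]
We apply this to $y$. Since $\Gamma y=u+P(u)$, \eqref{eqy} yields \eqref{NF}.
\end{proof}

\section{Cancellation property}

Each of $A_pG_{p'}$ and $G_{p'}A_p$ loses one derivative. Because of the factor
$\omega_{pp'}$, their difference occurs in $W$ only when $|m_p|\le|m_{p'}|$.
We show that in this range it is bounded, uniformly in $p$ and $p'$.

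\begin{prop}\label{prop_can}
If $s\in\R$ and $|m_p|\le|m_{p'}|$, then
$\|[A_p,G_{p'}]\|_{s\to s}\lesssim1$.
\end{prop}

If an operator is given by $\ha{Xh}(k)=\xi(k)\ha h(k-j)$, where $\xi$ vanishes
for $|k|<2|j|$, then $\jb{k-j}\sim\jb k$ on the support of $\xi$. Hence
\begin{equation}\label{shift}
\|X\|_{s\to s+\alpha}\lesssim\sup_k\jb k^\alpha|\xi(k)|
\qquad(s,\alpha\in\R).
\end{equation}
It is therefore enough to prove pointwise bounds. The formulas defining
$a_p(k)$ and $g_p(k)$ make sense for all real $k$.

\begin{lem}\label{lem_pw}
The functions $a_p$ and $g_p$ are smooth on $\R$. Uniformly in $p$,
\begin{equation}\label{pw}
|\p_k^ja_p(k)|\lesssim\jb k^{2-j},\qquad
|\p_k^jg_p(k)|\lesssim|m_p|^{-1}\jb k^{-1-j}\qquad(j=0,1),
\end{equation}
and, for every $s\in\R$,
\begin{equation}\label{op}
\|A_p\|_{s\to s-2}+\|G_p\|_{s\to s+1}\lesssim1,\qquad
\|G_p\|_{s\to s}\lesssim\min\Big\{\ka^{-1/4},\frac1{|m_p||p|}\Big\}.
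\end{equation}
\end{lem}

\begin{proof}
Write $m=m_p$. Both functions vanish for $|k|\le8|p|$. For $|k|\ge8|p|$ we have
$|n|=|k-k_1|>|m|$ and $K\sim|n|\sim|k|$. Thus, for all real $k$,
\[
a_p(k)=2i\,\eta(\e k)\Big\{1-\eta\Big(\frac k{8|p|}\Big)\Big\}
q(k_1,k_2,k-m),\qquad g_p(k)=\frac{a_p(k)}{\ka-i\Phi}.
\]
Let $|k|\ge8|p|$. The bounds for $a_p$ hold because $q$ is a quadratic form and
$|k\,\p_k(\eta(\delta k))|\lesssim1$ uniformly in $\delta\ge0$.
Lemma~\ref{lem_ph} gives $|\ka-i\Phi|\gtrsim\ka+|m||k|^3$. By \eqref{fac} and
$|\mu mk|\le\mu^2+m^2k^2$,
\[
|k\,\p_k\Phi|\lesssim|m||k|^3+|\mu mk|\lesssim|m||k|^3+\ka
\lesssim|\ka-i\Phi|.
\]
The quotient rule now gives the bounds for $g_p$. Moreover
$|g_p(k)|\lesssim\ka^{-1/4}$ by \eqref{gb}, and \eqref{op} follows from
\eqref{shift}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_can}]
Write $m=m_p$ and $m'=m_{p'}$. The $k$-th Fourier coefficient of
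$[A_p,G_{p'}]h$ is $\xi(k)\ha h(k-m-m')$, where
\begin{align*}
\xi(k)&=a_p(k)g_{p'}(k-m)-g_{p'}(k)a_p(k-m')\\
&=a_p(k)\{g_{p'}(k-m)-g_{p'}(k)\}+g_{p'}(k)\{a_p(k)-a_p(k-m')\}.
\end{align*}
Since $g_{p'}$ vanishes on $[-8|m'|,8|m'|]$ and $|m|\le|m'|$, we have
$\xi(k)=0$ unless $|k|\ge7|m'|$. For such $k$, the mean value theorem and
\eqref{pw} give
\[
|\xi(k)|\lesssim k^2\cdot\frac{|m|}{|m'|k^2}+\frac1{|m'||k|}\cdot|m'||k|\le2.
\]
As $7|m'|\ge2|m+m'|$, we conclude by \eqref{shift}.
\end{proof}

\section{Main estimates}

We can now estimate both sides of \eqref{NF}.

\begin{prop}\label{prop_main}
The map $P$ is tame of size $\ka^{-1/4}$, and $Q$ is tame of size $\ka$.
\end{prop}

We first draw the consequence for solutions.

\begin{cor}\label{cor}
For $s\ge1$ and $\rho>0$ there is $\tau=\tau(s,\rho)>0$ with the following
property. Let $|\mu|\le\rho$ and $\e\in[0,1]$, and let $u,v\in C(I:H^s)$ solve
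\eqref{eq} on a compact interval $I$ with $0\in I\subset[-\tau,\tau]$. Then
\begin{align}
\sup_I\|u\|_s&\le2\|u(0)\|_s
&&\text{if }\|u\|_1\le\rho\text{ on }I,\label{apri}\\
\sup_I\|u-v\|_s&\le2\|u(0)-v(0)\|_s
&&\text{if }\|u\|_s,\|v\|_s\le\rho\text{ on }I.\label{lip}
\end{align}
\end{cor}

\begin{proof}
By \eqref{NF},
\[
u(t)+P(u(t))=e^{it\phi(D)}\{u(0)+P(u(0))\}
+\int_0^te^{i(t-t')\phi(D)}Q(u(t'))\,dt'.
\]
Proposition~\ref{prop_main} and \eqref{tame1} give
\[
\sup_I\|u\|_s\le\|u(0)\|_s+C(s,\rho)(\ka^{-1/4}+\tau\ka)\sup_I\|u\|_s.
\]
Under the hypothesis of \eqref{lip}, \eqref{tame2} gives the same inequality
for $u-v$. Choose first $\ka\ge1+\rho^2$ and then $\tau$ so that
$C(s,\rho)(\ka^{-1/4}+\tau\ka)\le1/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_main}]
Put $c_p(f_1,f_2):=\ha f_1(k_1)\ov{\ha f_2(k_2)}$. Then
\begin{align}
\sum_p|c_p(f_1,f_2)|&\lesssim\|f_1\|_1\|f_2\|_1,\label{c1}\\
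\sum_p\frac{|c_p(f_1,f_2)|+|c_p(f_2,f_1)|}{|m_p||p|}
&\lesssim\sum_l|\ha f_2(l)|\sum_{j\ne l}\frac{|\ha f_1(j)|}{|j-l|\jb j}
\lesssim\|f_1\|_{-1}\|f_2\|_1,\label{c2}
\end{align}
where we used the Schwarz inequality in $j$. We claim that, as sums of
multilinear expressions in $u,\dots,u$ and $h$,
\begin{equation}\label{ops}
\begin{gathered}
A\jb D^{-2}h,\quad(\Gamma-1)h,\quad Wh\\
\text{are tame of sizes }1,\ \ka^{-1/4},\ \ka,\text{ respectively.}
\end{gathered}
\end{equation}
To see this, we apply the triangle inequality to the sums over pairs, measuring
$h$ in $H^s$ and all other arguments in $H^1$. The first two assertions follow
from \eqref{op} and \eqref{c1}. For the first term of $W$ we use \eqref{c1} and
Proposition~\ref{prop_can}. For $G^{(2)}A$ we use \eqref{c1} and the bound
$\|G_pG_{p'}A_{p''}\|_{s\to s}\lesssim1$, which follows from \eqref{op}. In the
last two terms of $W$, the pair carrying a factor $c$ is summed by \eqref{c1}.
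The pair carrying
\[
d_p=c_p(F_\e(u),u)+c_p(u,F_\e(u))-\ka c_p(u,u)
\]
is summed by \eqref{c2} and $\|G_p\|_{s\to s}\lesssim(|m_p||p|)^{-1}$. Only the
$H^{-1}$ norm of $F_\e$ enters here, and it is controlled by \eqref{RF}. This
proves \eqref{ops}.

Writing $AB=(A\jb D^{-2})(\jb D^2B)$, we see from Lemma~\ref{lem_B},
\eqref{RF} and \eqref{ops} that $S$ is tame of size $\ka$. The assertions for
$P$ and $Q$ follow by composition.
\end{proof}

\section{Proof of Theorem~\ref{thm}}

The assumption on the coefficients enters only through the next lemma.

\begin{lem}\label{lem_mass}
Assume that $\la_5=\la_2+\la_4$ or $\la_5=0$. Let $\nu$ be a continuous real
function, and let $u\in C([-T,T]:H^1)$ solve
\begin{equation}\label{nu}
\p_tu=i(D^4+\nu(t)D^2)u+F(u).
\end{equation}
Then $\la_5E_1(u(t))$ is constant.
\end{lem}

\begin{proof}
We may assume $\la_5=\la_2+\la_4$. For smooth $f$, integration by parts gives
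\[
\re\sum_k\ha{\cN(f)}(k)\ov{\ha f(k)}
=(\la_2+\la_4-\la_5)\im\int_\T\bar f^2(\p_xf)^2\,dx=0.
\]
The left-hand side is continuous on $H^1$, so it vanishes for all $f\in H^1$.
By \eqref{nu} and \eqref{defF},
$\p_t|\ha u(k)|^2=2\re\{\ha{\cN(u)}(k)\ov{\ha u(k)}\}$. We integrate in $t$ and
sum over $k$. Fubini's theorem applies because $\|\cN(u)\|_{-1}\|u\|_1$ is
bounded.
\end{proof}

For $u\in C([-T,T]:H^s)$ define
\[
(\mathcal T_\pm u)(t,x):=u\Big(t,\,x\pm\beta\int_0^tE_2(u(t'))\,dt'\Big).
\]
Since $E_2$ is invariant under translations, $\mathcal T_+$ and $\mathcal T_-$
are inverse to each other. They are continuous on $C([-T,T]:H^s)$. Indeed, if
$u_j\to u$, then the shifts converge uniformly in $t$, and translations are
isometries which act uniformly continuously on the compact set $u([-T,T])$.

The map $F$ commutes with translations. Hence $u$ solves \eqref{4NLS} if and
only if $w=\mathcal T_-u$ solves \eqref{nu} with $\nu(t)=\la_5E_1(w(t))$. When
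$w(0)=\vp$, Lemma~\ref{lem_mass}, applied in both directions, shows that this
is equivalent to \eqref{red} with $\mu=\la_5E_1(\vp)$. This value of $\mu$ is
continuous in $\vp$ and bounded on bounded sets. Theorem~\ref{thm} is thus a
consequence of the following proposition, applied with
$\max\{r,|\la_5|r^2\}$ in place of $r$.

\begin{prop}\label{prop_LWP}
Let $s\ge1$ and $r>0$. There is $T=T(s,r)>0$ such that, for $|\mu|\le r$ and
$\|\vp\|_s\le r$, equation \eqref{red} has a unique solution
$u_{\mu,\vp}\in C([-T,T]:H^s)$ with initial value $\vp$. The map
$(\mu,\vp)\mapsto u_{\mu,\vp}$ is continuous.
\end{prop}

\begin{proof}
Put $T:=\min\{\tau(s,3r),\tau(s+1,3r)\}$.

\smallskip\noindent
(I) Uniqueness. Given two solutions with the same initial value, take
$\rho\ge|\mu|$ larger than their $H^s$ norms on $[-T,T]$. By \eqref{lip} they
agree for $|t|\le\min\{T,\tau(s,\rho)\}$. The equation is autonomous, so
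finitely many repetitions cover $[-T,T]$.

\smallskip\noindent
(II) Data in $H^{s+1}$. Let $\vp\in H^{s+1}$ with $\|\vp\|_s\le r$. For $\e>0$
the map $F_\e=\eta(\e D)(F-R)+R$ is Lipschitz on bounded sets of $H^{s+1}$, by
\eqref{RF}. The Picard iteration therefore gives a solution $u_\e$ of
\eqref{eq} with $u_\e(0)=\vp$, which can be continued as long as its $H^{s+1}$
norm stays bounded. On any compact interval with $0\in I\subset[-T,T]$ on which
$u_\e$ exists and $\|u_\e\|_s\le3r$, estimate \eqref{apri} gives
\begin{equation}\label{unif}
\|u_\e(t)\|_s\le2r,\qquad\|u_\e(t)\|_{s+1}\le2\|\vp\|_{s+1}.
\end{equation}
By a continuity argument, $u_\e$ exists and satisfies \eqref{unif} on $[-T,T]$.

By the equation, $\p_tu_\e$ is bounded in $H^{s-4}$. Interpolation with
\eqref{unif} shows that the $u_\e$ are equicontinuous with values in $H^s$.
Since $H^{s+1}\subset H^s$ is compact, the Arzel\`a--Ascoli theorem gives
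$\e_j\to0$ such that $u_{\e_j}$ converges in $C([-T,T]:H^s)$. As
$\|\eta(\e D)-1\|_{-1\to-2}\le\e$, the limit $u_{\mu,\vp}$ solves \eqref{red}.
It also satisfies \eqref{unif}.

If $\mu_j\to\mu$ in $[-r,r]$, the same compactness argument applies to
$u_{\mu_j,\vp}$. Every limit point solves \eqref{red} with parameter $\mu$, and
so equals $u_{\mu,\vp}$ by (I). Hence $u_{\mu,\vp}$ is continuous in $\mu$.

\smallskip\noindent
(III) Data in $H^s$. For the data considered in (II), \eqref{lip} gives
\begin{equation}\label{lip2}
\sup_{|t|\le T}\|u_{\mu,\vp}(t)-u_{\mu,\vp'}(t)\|_s\le2\|\vp-\vp'\|_s
\qquad(|\mu|\le r).
\end{equation}
Given any $\vp$ with $\|\vp\|_s\le r$, put $\vp_j:=\eta(D/j)\vp$. By
\eqref{lip2}, $u_{\mu,\vp_j}$ converges in $C([-T,T]:H^s)$, uniformly in $\mu$.
The limit solves \eqref{red} with initial value $\vp$, is continuous in $\mu$,
and again satisfies \eqref{lip2}. The last two properties give the joint
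continuity in $(\mu,\vp)$.
\end{proof}

\end{document}
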